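\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\slashed{D}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Prescribed curvature for super-Liouville equations]{The prescribed curvature problem for super-Liouville equations on the sphere via a nodal theorem for eigenspinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

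\begin{document}

\begin{abstract}
We prove the analogue of the Chang--Yang existence theorem for super-Liouville equations on $\sph^2$, with two arbitrary positive coefficient functions and no symmetry or smallness assumption. For constant coefficients we classify all solutions whose spinor is a first eigenspinor. The main new tool is a Courant--Cheng type theorem for the Dirac operator on closed surfaces, which bounds the number of zeros and the multiplicity of the $k$-th eigenspinors in terms of $k$ and the genus only. In particular, for every metric on $\sph^2$ the first eigenspinor vanishes nowhere and is unique up to a quaternionic factor.
\end{abstract}

\maketitle

\section{Introduction}

Super-Liouville theory couples the conformal factor of a two-dimensional metric to a spinor field. It originates in Polyakov's work on the fermionic string \cite{Pol}, and its bosonic part is one of the basic equations of conformal geometry. On the round sphere $(\sph^2,g_0)$ that equation reads
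\begin{equation}\label{eq:Nir}
 -\Delta u=he^{2u}-1,
\end{equation}
and it says that $e^{2u}g_0$ has Gaussian curvature $h$.

Nirenberg's problem asks for which functions $h$ one can solve \eqref{eq:Nir}. Kazdan and Warner \cite{KW} showed that there is no solution if $h$ is non-constant and monotone along a conformal vector field. Moser \cite{Mo} solved the problem for even positive $h$. The symmetry assumption was removed by Chang and Yang \cite{CY1,CY2}: a positive Morse function $h$, with $\Delta h\ne0$ at its critical points, is the curvature of a conformal metric provided that
\begin{equation}\label{eq:CY}
 \sum_{\nabla h(q)=0,\ \Delta h(q)<0}\ind(\nabla h,q)\neq1 .
\end{equation}
Here $\ind$ is the Poincar\'e--Hopf index. Chang, Gursky and Yang \cite{CGY} later proved a priori bounds and interpreted \eqref{eq:CY} as the non-vanishing of a Leray--Schauder degree.

The analysis of super-Liouville equations began with the regularity and blow-up theory of \cite{JWZ,JWZZ}. Jevnikar, Malchiodi and Wu found min-max solutions in genus larger than one \cite{JMW1}. In \cite{JMW2} they turned to the sphere and to the system
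\begin{equation}\label{eq:SL}\tag{SL}
 \begin{cases}
  -\Delta u=he^{2u}-1+\rho e^u|\psi|^2,\\
  \D\psi=\rho e^u\psi,
 \end{cases}
\end{equation}
where $\D$ is the Dirac operator of $g_0$. For $h\equiv1$ and constant $\rho$, they proved that non-trivial solutions bifurcate from each eigenvalue $\rho>1$ of $\D$. Han and Zhou \cite{HZ} allowed $h$ and $\rho$ to be positive functions. Among other results they obtained a Kazdan--Warner obstruction, compactness statements, the classification of least-energy solutions for constant coefficients, and least-energy solutions for even coefficients. The last result is the counterpart of Moser's theorem. To our knowledge, no counterpart of the Chang--Yang theorem is available, and the aim of this paper is to prove one.

\medskip

Let $h$ and $\rho$ be smooth positive functions on $\sph^2$. For a positive function $m$, let $\lambda(m)$ be the least positive eigenvalue of the problem $\D\varphi=\lambda m\varphi$. We call a solution of \eqref{eq:SL} \emph{principal} if $\lambda(\rho e^u)\ge1$. When $\psi\not\equiv0$, this means that $\psi$ is a first eigenspinor for the weight $\rho e^u$. The condition plays the role that positivity has for scalar equations, and it places no assumption on the energy. Set
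\begin{equation}\label{eq:Phi}
 \theta=\min\Big\{1,\frac{h}{\rho^2}\Big\},\qquad
 \Phi=\log\frac h\theta+\theta-1,\qquad
 L=\theta\,\frac{\Delta h}{h}+2(1-\theta)\frac{\Delta\rho}{\rho}.
\end{equation}
The function $\Phi$ is of class $C^1$, and $\nabla\Phi=\theta\,\nabla h/h+2(1-\theta)\nabla\rho/\rho$.

\begin{thm}\label{thm:main}
Assume that $L\neq0$ at every critical point of $\Phi$, and let $d$ be the degree of the map
\[
 \sph^2\to\R^3\setminus\{0\},\qquad q\mapsto\nabla\Phi(q)-L(q)\,q .
\]
\begin{enumerate}
 \item The set of principal solutions of \eqref{eq:SL} is compact in $C^\infty$.
 \item If $d\neq0$, then \eqref{eq:SL} has a principal solution.
 \item If $\max h<\min\rho^2$, or if \eqref{eq:Nir} has no solution, then the spinor of every principal solution vanishes nowhere.
\end{enumerate}
\end{thm}

If the critical points of $\Phi$ are isolated, then
\[
 d=-1+\sum_{\nabla\Phi(q)=0,\ L(q)<0}\ind(\nabla\Phi,q).
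\]
Indeed, the homotopy $\nabla\Phi-((1-s)L+s)q$ ends at a map of degree $-1$, and it vanishes exactly once over each critical point with $L<0$. For constant $\rho$ we obtain the following.

\begin{cor}
Let $h$ satisfy the assumptions of Chang and Yang. Then, for every constant $\rho>\sqrt{\max h}$, system \eqref{eq:SL} has a solution whose spinor vanishes nowhere.
\end{cor}

Some lower bound on $\rho$ is necessary. If $\psi\not\equiv0$, then $\int he^{2u}<4\pi$ by the first equation, while $\int\rho^2e^{2u}\ge4\pi$ by B\"ar's inequality \cite{Bar1}, as observed in \cite{JMW2}. So all solutions have $\psi\equiv0$ when $\rho^2\le h$. In that case Theorem \ref{thm:main} reduces to the results of \cite{CY1,CY2,CGY} quoted above.

\begin{rmk}
When $\rho$ is not constant, $L$ differs from $\Delta\Phi$, and this has an effect that is absent from the scalar problem. At a critical point of $\Phi$ with $\theta<1$ one computes
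\[
 L=\Delta\Phi-(6-2\theta)|\nabla\log\rho|^2,
\]
so that even minima of $\Phi$ can contribute to $d$. For example, let $\rho=e^{x^3/8}$ and $h=\rho^2\big(\frac12-\frac{x^3}{4}+\frac{x^1}{100}\big)$, where $x=(x^1,x^2,x^3)$ are the coordinates of $\R^3$. Then $\Phi=\frac{x^1}{100}-\frac12$ is affine, which is the model case of non-existence for \eqref{eq:Nir}. But $L<0$ at both critical points and $\max h<\min\rho^2$. Hence $d=1$, and \eqref{eq:SL} has a solution with nowhere vanishing spinor.
\end{rmk}

The function $\Phi$ comes from the possible blow-up profiles, which are the principal solutions with constant coefficients. We determine them for all values of the constants. For least-energy solutions this was done in \cite{HZ}.

\begin{thm}\label{thm:class}
Let $h$ and $\rho$ be positive constants. Up to M\"obius transformations, the principal solutions of \eqref{eq:SL} are exactly the pairs $(u,\psi)$ with
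\[
 e^{2u}\equiv\theta/h,\qquad \D\psi=\psi,\qquad |\psi|^2\equiv1-\theta .
\]
\end{thm}

The solutions found in \cite{JMW2} show that the word ``principal'' cannot be removed here. We make no claim about the existence of non-principal solutions.

\medskip

The central difficulty in Theorem \ref{thm:main} is the strong indefiniteness of the Dirac action. One would like to eliminate $\psi$ by taking the first eigenspinor for the weight $\rho e^u$. This requires the first eigenvalue to be simple for \emph{every} $u$, and there is no Perron--Frobenius argument for spinors. We obtain simplicity from the following result, which holds in any genus and is of independent interest.

\begin{thm}\label{thm:nodal}
Let $(M,g)$ be a closed connected spin surface of genus $\gamma$, and let $\lambda>0$ be an eigenvalue of its Dirac operator. Let $N$ be the number of eigenvalues in $(-\lambda,\lambda)$, counted with complex multiplicity.
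\begin{enumerate}
 \item Every eigenspinor for $\lambda$ has at most $N+\gamma$ zeros, counted with their orders.
 \item The complex multiplicity of $\lambda$ is at most $2(N+\gamma+1)$.
\end{enumerate}
In particular, for every metric on $\sph^2$ the first positive eigenvalue has complex multiplicity two, and its eigenspinors have no zeros.
\end{thm}

Since $\dim_{\mathbb C}\ker\D\le\gamma+1$ by \cite{Hit}, the $k$-th positive eigenvalue has complex multiplicity at most $4(k+\gamma)$, and its eigenspinors have fewer than $2(k+\gamma)$ zeros. These are spinorial analogues of Cheng's multiplicity bound \cite{Ch} and of Courant's nodal theorem. The bound in (2) is attained by the first eigenvalue on every sphere, and also on the flat square torus with the doubly antiperiodic spin structure.

It is known that eigenspinors on surfaces have discrete zero sets \cite{Bar2}. The earlier bounds on zeros and multiplicities that we know of either involve $\lambda^2\mathrm{Area}(M,g)$ or concern metrics that minimize an eigenvalue, see \cite{FLPP,Am,Ma}. The quantity $\lambda^2\mathrm{Area}$ is unbounded in every conformal class, even for the first eigenvalue \cite{AJ}.

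To prove Theorem \ref{thm:nodal} we multiply an eigenspinor by a meromorphic function with poles at its zeros. For harmonic spinors this operation is classical. For $\lambda\ne0$ it destroys the equation, but it preserves the Rayleigh quotient of $\D^2$, and this is enough. The principal solutions of \eqref{eq:SL} then become the solutions of one non-local scalar equation. We compute its degree with the balancing technique and the expansions of \cite{CY1,CGY}, together with a maximum principle that bounds the curvature of every solution.

Section 2 collects some preliminary facts, and Section 3 contains the proof of Theorem \ref{thm:nodal}. In Section 4 we derive the a priori bounds and Theorem \ref{thm:class}. The scalar equation is introduced in Section 5 and studied for almost constant coefficients in Section 6. Theorem \ref{thm:main} is proved in Section 7, and an elementary expansion is left to the appendix.

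\section{Preliminaries}

We refer to \cite{Gi} for the facts from spin geometry used below. Volume elements are omitted, $\fint$ denotes the average, and $\|\cdot\|_p$ is the $L^p$ norm.

Let $(M,g)$ be a closed connected spin surface. We regard its spinor bundle $S$, of complex rank two, as a Euclidean bundle of real rank four. Clifford multiplication by a vector $X$ is skew-symmetric and has square $-|X|^2$. The volume element $\omega=e_1\cdot e_2$ acts as a parallel orthogonal complex structure that anticommutes with $\D$. The bundle $S$ also carries a parallel action of the quaternions $\mathbb H$, which commutes with $\D$ and is isometric for unit quaternions.

By a \emph{weight} we mean a function $m\in L^\infty(M)$ with positive essential infimum. The operator $H_m=m^{-1}\D$, with domain $H^1(S)$, is self-adjoint for the scalar product $\int m\ip{\cdot,\cdot}$ and has compact resolvent. Its spectrum is symmetric about zero. Its eigenspaces are quaternionic vector spaces contained in $W^{1,p}$ for all $p<\infty$.

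On the round sphere $\D$ is invertible, so
\begin{equation}\label{eq:Ray}
 \lambda(m)^2=\min_{\chi\in H^1(S)\setminus\{0\}}\frac{\int m^{-1}|\D\chi|^2}{\int m|\chi|^2}.
\end{equation}
Thus $\lambda(m)$ is non-increasing in $m$, and $\lambda(cm)=\lambda(m)/c$ for constants $c>0$. We have $\lambda(1)=1$, and $\ker(\D-1)$ consists of the Killing spinors, which satisfy $\nabla_X\varphi=-\frac12X\cdot\varphi$. The scalar product of any two of them is constant.

System \eqref{eq:SL} is the Euler--Lagrange system of
\[
 J_{h,\rho}(u,\psi)=\int_{\sph^2}\Big(|\nabla u|^2+2u-he^{2u}+2\ip{\D\psi,\psi}-2\rho e^u|\psi|^2\Big).
\]
A M\"obius transformation $\phi$ acts by $u_\phi=u\circ\phi+\frac12\log\det d\phi$ and $\psi_\phi=(\det d\phi)^{1/4}\psi\circ\phi$, with the usual identification of spinor bundles \cite[Section 3]{JMW2}. One has
\[
 J_{h\circ\phi,\rho\circ\phi}(u_\phi,\psi_\phi)=J_{h,\rho}(u,\psi),\qquad
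 \lambda\big((\rho\circ\phi)e^{u_\phi}\big)=\lambda(\rho e^u).
\]
Hence $\phi$ maps principal solutions for $(h,\rho)$ to principal solutions for $(h\circ\phi,\rho\circ\phi)$. Differentiating the first identity along the flow of $\nabla x^j$, we see that every solution satisfies the Kazdan--Warner identities (compare \cite{JMW2,HZ})
\begin{equation}\label{eq:KW}
 \int_{\sph^2}\Big(\ip{\nabla h,\nabla x^j}e^{2u}+2\ip{\nabla\rho,\nabla x^j}e^u|\psi|^2\Big)=0,\qquad j=1,2,3.
\end{equation}

We write $K_u=e^{-2u}(1-\Delta u)$ for the curvature of $e^{2u}g_0$, and we call $u$ \emph{balanced} if $\int xu=0$. Since $\int xK_ue^{2u}=2\int xu$, this means that the curvature measure has its center of mass at the origin.

For $q\in\sph^2$ and $\delta\in(0,1]$, put $b=(1-\delta)q$. Let $\phi_b$ be the M\"obius transformation given by $z\mapsto\delta z$ in stereographic coordinates in which $q$ is the origin. It depends continuously on the point $b$ of the open unit ball, and every M\"obius transformation has the form $\phi_b\circ R$ with $R$ a rotation. By Hersch's lemma \cite{He}, every smooth positive measure on $\sph^2$ has a M\"obius pull-back with center of mass zero. Therefore, if $K_u>0$, then $u_{\phi_b}$ is balanced for some $b$.

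\section{Zeros of eigenspinors}

In this section $M$ has arbitrary genus $\gamma$. For a complex function $\zeta=\xi+i\eta$ and a spinor $\psi$, define
\[
 \zeta\star\psi=\xi\psi-\eta\,\omega\cdot\psi .
\]
Then $|\zeta\star\psi|=|\zeta||\psi|$. Since $e_1\cdot\omega=-e_2$ and $e_2\cdot\omega=e_1$, we have
\begin{equation}\label{eq:prod}
 \D(\zeta\star\psi)=\bar\zeta\star\D\psi+X_\zeta\cdot\psi,\qquad
 X_\zeta=(\partial_1\xi-\partial_2\eta)e_1+(\partial_2\xi+\partial_1\eta)e_2 .
\end{equation}
The vector field $X_\zeta$ vanishes exactly where $\zeta$ satisfies the Cauchy--Riemann equations.

\begin{prop}\label{prop:nodal}
Let $m$ be a weight, and let $H_m\psi=\lambda\psi$ with $\lambda>0$ and $\psi\not\equiv0$. Let $2N$ be the real dimension of the sum $W$ of the eigenspaces of $H_m$ with eigenvalues in $(-\lambda,\lambda)$. Suppose that $Z=\sum n_p\,p$ is an effective divisor such that $|\psi|=O(\mathrm{dist}(\cdot,p)^{n_p-1/2})$ near each of its points. Then $\deg Z\le N+\gamma$.
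\end{prop}

\begin{proof}
Let $\zeta$ be a meromorphic function whose poles are bounded by $Z$, and set $\chi=\zeta\star\psi$. Away from the poles, \eqref{eq:prod} gives
\begin{equation}\label{eq:chi}
 \D\chi=\lambda m\,\bar\zeta\star\psi .
\end{equation}
Near a pole $p$, both $\chi$ and the right-hand side are $O(\mathrm{dist}(\cdot,p)^{-1/2})$, so they belong to $L^2$. Cutting off a ball of radius $r$ around $p$ produces an error $O(r^{1/2})$ in the weak formulation. Hence \eqref{eq:chi} holds on $M$ in the sense of distributions, and $\chi\in H^1(S)$. Because $|\bar\zeta\star\psi|=|\chi|$, we obtain
\begin{equation}\label{eq:equal}
 \int m|H_m\chi|^2=\lambda^2\int m|\chi|^2 .
\end{equation}

Assume now that $\deg Z\ge N+\gamma+1$. By the Riemann--Roch theorem, the functions $\zeta$ as above form a space of real dimension at least $2(\deg Z-\gamma+1)\ge2N+4$. Those for which $\chi$ is orthogonal to $W$ form a subspace of real dimension at least four. We can therefore choose one that is not constant.

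For this $\zeta$, the spectral decomposition of $\chi$ involves only eigenvalues of modulus at least $\lambda$. So \eqref{eq:equal} forces $H_m^2\chi=\lambda^2\chi$. By \eqref{eq:chi} this reads
\[
 \D(\bar\zeta\star\psi)=\lambda m\,\zeta\star\psi .
\]
Comparing with \eqref{eq:prod} for $\bar\zeta$, we get $X_{\bar\zeta}\cdot\psi=0$ almost everywhere. But $X_{\bar\zeta}$ vanishes only at the finitely many critical points of $\zeta$. Hence $\psi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Part (1) is Proposition \ref{prop:nodal} with $m=1$. If the eigenspace had complex dimension larger than $2(N+\gamma+1)$, it would contain a non-zero spinor vanishing at $N+\gamma+1$ given points. This contradicts (1) and proves (2). For the first positive eigenvalue of a sphere we have $N=\gamma=0$, and the complex multiplicity is even by the quaternionic structure.
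\end{proof}

\begin{cor}\label{cor:simple}
For every weight $m$ on $\sph^2$, the eigenspace of $H_m$ for $\lambda(m)$ is a quaternionic line, and its non-zero elements vanish nowhere.
\end{cor}

\begin{proof}
Eigenspinors are H\"older continuous with exponent $\frac12$. Proposition \ref{prop:nodal}, with $N=\gamma=0$, shows that they have no zeros. So evaluation at a point embeds the eigenspace into a fiber of $S$.
\end{proof}

\section{A priori bounds and classification}

From now on we work on $\sph^2$. For $A\ge1$, let $\cC_A$ be the set of smooth pairs $a=(h,\rho)$ with $A^{-1}\le h,\rho\le A$.

\begin{lemma}\label{lem:max}
Every smooth solution of \eqref{eq:SL} satisfies
\[
 F:=e^{-u}|\psi|^2\le\max_{\sph^2}\big(\rho-h/\rho\big)_+ .
\]
In particular, $K_u=h+\rho F$ lies between $A^{-1}$ and $A+A^2$ if $(h,\rho)\in\cC_A$.
\end{lemma}

\begin{proof}
We first recall a standard differential inequality. Write $U=\rho e^u$ and $P_i=\nabla_{e_i}\psi+\frac U2e_i\cdot\psi$. The Dirac equation says that $e_1\cdot P_1+e_2\cdot P_2=0$, so $P_1$ and $P_2$ are orthogonal and have the same length. It follows that
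\[
 |\nabla\psi|^2=2|P_1|^2+\tfrac12U^2|\psi|^2,\qquad
 \big|\nabla|\psi|^2\big|^2=4\sum_i\ip{P_i,\psi}^2\le4|P_1|^2|\psi|^2 .
\]
Moreover $\D^2=\nabla^*\nabla+\frac12$ and $\ip{\D^2\psi,\psi}=U^2|\psi|^2$, whence $\Delta|\psi|^2=4|P_1|^2+(1-U^2)|\psi|^2$. Thus $\Delta\log|\psi|^2\ge1-U^2$ where $\psi\ne0$.

Combining this with the first equation in \eqref{eq:SL} gives
\[
 \Delta\log F\ge e^{2u}\big(h+\rho F-\rho^2\big).
\]
If $\psi\not\equiv0$, the claim follows by evaluating at a maximum point of $F$.
\end{proof}

The next estimate is the classical upper bound given by a twistor spinor; see \cite{AF,QSW} for related results.

\begin{lemma}\label{lem:twistor}
For every smooth $u$ one has $\lambda(e^u)^2\int e^{3u}\le\int K_ue^{3u}$.
\end{lemma}

\begin{proof}
In \eqref{eq:Ray} take $m=e^u$ and $\chi=e^u\varphi_0$, where $\varphi_0$ is a Killing spinor of unit length. Then $\D\chi=e^u(\varphi_0+\nabla u\cdot\varphi_0)$. The numerator equals $\int e^u(1+|\nabla u|^2)=\int e^u(1-\Delta u)=\int K_ue^{3u}$, and the denominator equals $\int e^{3u}$.
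\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The listed pairs are principal solutions by inspection. Conversely, let $(u,\psi)$ be principal, so that $\lambda(e^u)\ge\rho$.

If $\psi\equiv0$, then $K_u\equiv h$, and $e^{2u}\equiv1/h$ after a M\"obius transformation. Then $\sqrt h=\lambda(e^u)\ge\rho$, so $\theta=1$.

If $\psi\not\equiv0$, Lemma \ref{lem:max} gives $h<\rho^2$ and $K_u\le\rho^2$. Lemma \ref{lem:twistor} gives $\int(K_u-\rho^2)e^{3u}\ge0$. Hence $K_u\equiv\rho^2$, and $e^{2u}\equiv\rho^{-2}=\theta/h$ after a M\"obius transformation. The system now reads $\D\psi=\psi$ and $|\psi|^2=1-\theta$.
\end{proof}

We also need compactness modulo the M\"obius group, in a form that uses no continuity of the coefficients. The argument is a standard one, compare \cite{CGY,HZ}.

\begin{prop}\label{prop:compact}
If $(h,\rho)\in\cC_A$ and $(u,\psi)$ is a smooth solution of \eqref{eq:SL} with $u$ balanced, then $\|u\|_{W^{2,4}}+\|\psi\|_{W^{1,4}}\le C(A)$.
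\end{prop}

\begin{proof}
We first bound $u$ from above. Suppose that $\max u_n\to\infty$ along a sequence of such solutions. After rotations, all the maxima are attained at the same point $p$. In stereographic coordinates with origin at $p$, set
\[
 U_n=u_n+\log\frac2{1+|z|^2},\qquad \varepsilon_n=e^{-U_n(0)},\qquad W_n(z)=U_n(\varepsilon_nz)+\log\varepsilon_n .
\]
Then $W_n\le W_n(0)=0$ and $-\Delta W_n=K_ne^{2W_n}$ in $\R^2$, with $A^{-1}\le K_n\le A+A^2$ by Lemma \ref{lem:max}. By the Harnack inequality and elliptic estimates, along a subsequence $W_n\to W$ in $C^1_{loc}$ and $K_n\to K$ weakly-$*$ in $L^\infty$. The limit satisfies $-\Delta W=Ke^{2W}$ and $\int e^{2W}\le4\pi A$.

Let $\alpha=\int Ke^{2W}$. The circular mean of $W$ satisfies $r\overline W'(r)\ge-\alpha/2\pi$. By Jensen's inequality, $\int e^{2W}\ge c\int_1^\infty r^{1-\alpha/\pi}dr$ for some $c>0$. Hence $\alpha>2\pi$.

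A weak limit $\mu$ of the measures $K_{u_n}e^{2u_n}$ is non-negative, has mass $4\pi$ and satisfies $\mu(\{p\})\ge\alpha$. So $\int\ip{x,p}\,d\mu\ge2\alpha-4\pi>0$, which contradicts the balancing condition.

Thus $u\le C$, and $\Delta u$ is bounded. This bounds $u-\fint u$ in $W^{2,4}$, and then $\int K_ue^{2u}=4\pi$ bounds $\fint u$. The estimate for $\psi$ follows from Lemma \ref{lem:max} and the Dirac equation.
\end{proof}

\section{Reduction to a scalar equation}

For a weight $m$, let $\varphi$ be an eigenspinor for $\lambda(m)$ with $\fint m|\varphi|^2=1$. By Corollary \ref{cor:simple}, the function
\[
 \nu(m)=|\varphi|^2
\]
does not depend on the choice of $\varphi$. It satisfies $\nu(cm)=\nu(m)/c$ for constants $c>0$.

\begin{lemma}\label{lem:dep}
\begin{enumerate}
 \item Every weight has a neighborhood in $L^4$ on whose weights $\lambda$ and $\nu$ agree with smooth maps from that neighborhood to $\R$ and to $C^0(\sph^2)$.
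 \item If a weight $m$ is sufficiently close to $1$ in $L^4$, then $|\lambda(m)-1|+\|\nu(m)-1\|_3\le C\|m-1\|_{3/2}$.
 \item If $w$ is continuous and $\int w=0$, then $\frac{d}{ds}\big|_{s=0}\nu(e^{sw})=2(-\Delta)^{-1}w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $T_m\chi=\D^{-1}(m\chi)$ is compact on continuous spinors, and it depends linearly and continuously on $m\in L^4$. If $m$ is a weight, its non-zero eigenvalues are the reciprocals of those of $H_m$, and they are semisimple. At a given weight $m_0$ the largest one has real multiplicity four, by Corollary \ref{cor:simple}.

The associated Riesz projection $P_m$ has rank four and is smooth in $m$ near $m_0$ \cite{Ka}. For nearby weights its range is the eigenspace for $\lambda(m)$, by upper semicontinuity of the spectrum and because all multiplicities are multiples of four. Let $\varphi_*$ be a first eigenspinor for $m_0$. Then
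\[
 \lambda(m)^{-1}=\tfrac14\tr(T_mP_m),\qquad \nu(m)=\frac{|P_m\varphi_*|^2}{\fint m|P_m\varphi_*|^2},
\]
and both expressions are smooth in $m$.

(2) Put $\kappa=\|m-1\|_{3/2}$ and $\lambda=\lambda(m)$. Write $\varphi=\varphi_0+\varphi^\perp$, where $\varphi_0$ is the $L^2$ projection of $\varphi$ on $\ker(\D-1)$. By the proof of (1), $\varphi$ is uniformly bounded and the constant $|\varphi_0|$ is close to $1$. We have
\[
 (\D-1)\varphi^\perp=(\lambda m-1)\varphi .
\]
Pairing with $\varphi_0$ gives $(\lambda-1)|\varphi_0|^2=-\lambda\fint(m-1)\ip{\varphi,\varphi_0}$, so $|\lambda-1|\le C\kappa$. Elliptic estimates then give $\|\varphi^\perp\|_6\le C\|\varphi^\perp\|_{W^{1,3/2}}\le C\kappa$. Hence $\big\||\varphi|^2-|\varphi_0|^2\big\|_3\le C\kappa$, and the normalization yields $|\varphi_0|^2=1+O(\kappa)$.

(3) By density we may take $w$ smooth. Differentiate the eigenvalue equation at a unit Killing spinor $\varphi_0$. We find $\dot\lambda=-\fint w=0$ and $(\D-1)\dot\varphi=w\varphi_0$.

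Let $f=(-\Delta)^{-1}w$, with zero average. Since $\sum_ie_i\cdot X\cdot e_i=0$ in dimension two, we have $\D(\nabla f\cdot\varphi_0)=w\varphi_0$. Also $(\D-1)(f\varphi_0)=\nabla f\cdot\varphi_0$. Therefore $\dot\varphi=f\varphi_0+\nabla f\cdot\varphi_0$ up to a Killing spinor. So $\dot\nu=2f$ up to a constant, which vanishes by the normalization.
\end{proof}

For $a=(h,\rho)\in\cC_A$ and $w\in C^0(\sph^2)$, define
\[
 \sigma_1=\frac{he^{2w}}{\fint he^{2w}},\qquad \sigma_2=\rho e^w\nu(\rho e^w),\qquad
 \Theta=\min\Big\{1,\ \lambda(\rho e^w)^2\fint he^{2w}\Big\},
\]
and set $\cN(a,w)=\Theta\sigma_1+(1-\Theta)\sigma_2$. These quantities do not change when a constant is added to $w$, and $\fint\cN=1$. We consider the equation
\begin{equation}\label{eq:scalar}
 -\Delta w+1=\cN(a,w).
\end{equation}

\begin{lemma}\label{lem:equiv}
A continuous function $w$ solves \eqref{eq:scalar} if and only if there is a smooth principal solution $(u,\psi)$ of \eqref{eq:SL} with $u-w$ constant. In that case
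\begin{equation}\label{eq:dens}
 e^{2u}=\frac{\Theta e^{2w}}{\fint he^{2w}},\qquad e^u|\psi|^2=(1-\Theta)e^w\nu(\rho e^w).
\end{equation}
\end{lemma}

\begin{proof}
Given a solution $w$, define $u=w+c$ by \eqref{eq:dens}, and let $\psi$ be a multiple of a first eigenspinor for $\rho e^w$ satisfying \eqref{eq:dens}. The first equation in \eqref{eq:SL} holds. If $\Theta<1$, then $e^c=\lambda(\rho e^w)$, so the second equation holds and $\lambda(\rho e^u)=1$. If $\Theta=1$, then $\psi\equiv0$ and $e^c\le\lambda(\rho e^w)$, so $\lambda(\rho e^u)\ge1$. Smoothness follows by bootstrapping.

Conversely, let $(u,\psi)$ be principal. Integrating the first equation gives $\fint he^{2u}+\fint\rho e^u|\psi|^2=1$. If $\psi\not\equiv0$, then $\lambda(\rho e^u)=1$ and $\Theta=\fint he^{2u}<1$. If $\psi\equiv0$, then $\Theta=1$. In both cases \eqref{eq:dens} and \eqref{eq:scalar} follow.
\end{proof}

Let $E$ be the space of continuous functions orthogonal to $1,x^1,x^2,x^3$, with the sup norm. For $f\in L^{3/2}$, let $\cG f\in E$ be the function such that $-\Delta\cG f-f$ is affine. The operator $\cG\colon L^{3/2}\to E$ is compact. Define
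\[
 \cF(a,w)=\Big(w-\cG\cN(a,w),\ \fint x\,\cN(a,w)\Big)\in E\times\R^3,\qquad w\in E .
\]
By Lemma \ref{lem:equiv}, the zeros of $\cF(a,\cdot)$ correspond to the balanced principal solutions. By Proposition \ref{prop:compact}, they are bounded in $W^{2,4}$ uniformly for $a\in\cC_A$.

Lemma \ref{lem:dep}(1) shows that $\cF$ is continuous when $\cC_A$ has the $L^4$ topology. If $w$ ranges in a bounded set, then $\lambda(\rho e^w)$ is bounded by \eqref{eq:Ray}, and the normalized eigenspinors are bounded in $H^1$. So $\cN$ is bounded in $L^4$, and $\cG\cN$ ranges in a relatively compact subset of $E$.

\section{Local analysis around constant coefficients}

For $a=(h,\rho)$ and $\Lambda\in\R^3$, write $a^\Lambda=(h+\Lambda\cdot x,\rho)$. The vector $\Lambda$ will compensate for the balancing condition, as in \cite{CY1,CGY}.

\begin{prop}\label{prop:local}
Given $A$, there exist $\varepsilon,C>0$ and $\eta\in(0,\frac1{2A}]$ with the following property. Let $a\in\cC_A$ satisfy $\|a-a_0\|_4<\varepsilon$ for some constant pair $a_0=(h_0,\rho_0)\in\cC_A$. Then there is exactly one $(w,\Lambda)\in E\times\R^3$ with
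\[
 |\Lambda|\le\eta,\qquad \cF(a^\Lambda,w)=0 .
\]
It depends continuously on $a$. With $\theta_0=\min\{1,h_0/\rho_0^2\}$, the corresponding solution $(u,\psi)$ satisfies
\begin{equation}\label{eq:est}
 \|w\|_\infty+|\Lambda|+\Big\|e^{2u}-\frac{\theta_0}{h_0}\Big\|_3+\Big\|e^u|\psi|^2-\frac{1-\theta_0}{\rho_0}\Big\|_3\le C\|a-a_0\|_{3/2}.
\end{equation}
\end{prop}

We stress that $w$ is not assumed to be small in the uniqueness statement.

\begin{proof}
All constants below are uniform in $a_0$, which ranges in a compact set.

\emph{Step 1: linearization.} Evaluate $\sigma_1,\sigma_2,\Theta$ at $(a^\Lambda,w)$. At $(a,w,\Lambda)=(a_0,0,0)$ we have $\sigma_1=\sigma_2=1$ and $\Theta=\theta_0$. Near this point, $\sigma_1$ and $\sigma_2$ are smooth with values in $L^4$, and $\Theta$ is Lipschitz. In the decomposition
\[
 \cN=\theta_0\sigma_1+(1-\theta_0)\sigma_2+(\Theta-\theta_0)(\sigma_1-\sigma_2),
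\]
the last term is a product of two Lipschitz maps vanishing at the base point. Its Lipschitz constant therefore tends to zero on shrinking neighborhoods.

By Lemma \ref{lem:dep}(3), the other two terms give the following linearization of $\cF(a^\Lambda,w)$ in $(w,\Lambda)$:
\[
 \cA(w,\Lambda)=\Big(w-\cG\big[2\theta_0w+(1-\theta_0)(w+2\cG w)\big],\ \frac{\theta_0}{3h_0}\Lambda\Big).
\]
The first component is the identity minus a compact operator. On spherical harmonics with eigenvalue $\mu\ge6$, that compact operator is multiplication by
\[
 \mu^{-1}\big[2\theta_0+(1-\theta_0)(1+2/\mu)\big]\in(0,\tfrac13].
\]
Hence $\cA$ is invertible.

\emph{Step 2: the small solution.} By Step 1 there is $r\in(0,\frac1{2A}]$ such that, for small $\varepsilon$, the map
\begin{equation}\label{eq:contr}
 (w,\Lambda)\mapsto(w,\Lambda)-\cA^{-1}\cF(a^\Lambda,w)
\end{equation}
has Lipschitz constant at most $\frac12$ on the ball $\max\{\|w\|_\infty,|\Lambda|\}\le r$. Put $\kappa=\|a-a_0\|_{3/2}$. Lemma \ref{lem:dep}(2), applied to $\rho/\rho_0$, gives $\|\cN(a,0)-1\|_{3/2}\le C\kappa$, and so $\|\cF(a,0)\|\le C\kappa$.

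For small $\varepsilon$, the map \eqref{eq:contr} thus has a unique fixed point in the ball. It depends continuously on $a$ and has norm at most $C\kappa$. The rest of \eqref{eq:est} follows from \eqref{eq:dens} and from Lemma \ref{lem:dep}(2) applied to $\rho e^w/\rho_0$.

\emph{Step 3: there are no other solutions.} We claim that, if $\varepsilon$ and $\eta\le r$ are small, every zero with $|\Lambda|\le\eta$ has $\|w\|_\infty\le r$. Otherwise there are zeros $(a_n,w_n,\Lambda_n)$ with $\|w_n\|_\infty>r$, $\Lambda_n\to0$, and $a_n$ converging in $L^4$ to a constant pair $a_0$. Since $a_n^{\Lambda_n}\in\cC_{2A}$, Proposition \ref{prop:compact} gives a subsequence with $w_n\to w$ in $E$. Then $\cF(a_0,w)=0$ and $\|w\|_\infty\ge r$.

By Theorem \ref{thm:class}, $e^{2w}$ is a multiple of $\det d\phi$ for some M\"obius transformation $\phi$. This density has center of mass zero only if $\phi$ is a rotation. Hence $w=0$, a contradiction.

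Finally we decrease $\varepsilon$ so that the solution of Step 2 has $|\Lambda|\le\eta$.
\end{proof}

\section{A degree argument}

Let $h,\rho$ be as in Theorem \ref{thm:main}, and choose $A$ with $(h,\rho)\in\cC_A$. Write $f_b=f\circ\phi_b$, and for $s\in[0,1]$ set
\[
 a_{s,b}=(1-s)(1,1)+s(h_b,\rho_b)\in\cC_A .
\]
Let $b=(1-\delta)q$. By Lemma \ref{lem:exp} in the appendix, $a_{s,b}$ differs from the constant pair $(1-s)(1,1)+s(h(q),\rho(q))$ by $O(\delta)$ in $L^{3/2}$. By interpolation, it differs from it by $o(1)$ in $L^4$.

For small $\delta$, Proposition \ref{prop:local} therefore associates with $a_{s,b}$ a vector $\Lambda_s(b)=O(\delta)$, which is continuous in $(s,b)$. Note that $\Lambda_0\equiv0$.

\begin{lemma}\label{lem:boundary}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$, the map $q\mapsto-\Lambda_1((1-\delta)q)$ has no zeros and has degree $d$.
\end{lemma}

\begin{proof}
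Let $(u,\psi)$ be the solution with coefficients $(h_b+\Lambda_1(b)\cdot x,\rho_b)$ given by Proposition \ref{prop:local}. The identities \eqref{eq:KW} read $Q\Lambda_1(b)+V=0$, where
\[
 Q_{ij}=\fint\ip{\nabla x^i,\nabla x^j}e^{2u},\qquad
 V_j=\fint\Big(\ip{\nabla h_b,\nabla x^j}e^{2u}+2\ip{\nabla\rho_b,\nabla x^j}e^u|\psi|^2\Big).
\]
By \eqref{eq:est}, the functions $e^{2u}$ and $e^u|\psi|^2$ differ by $O(\delta)$ in $L^3$ from the constants $(\theta/h)(q)$ and $((1-\theta)/\rho)(q)$. Let $V^\top$ be the component of $V$ orthogonal to $q$. Lemma \ref{lem:exp} and H\"older's inequality give, uniformly in $q$,
\[
 V^\top=2\delta\,\nabla\Phi(q)+O(\delta^{4/3}),\qquad
 \ip{V,q}=-4\delta^2\log(1/\delta)\,L(q)+O(\delta^2).
\]

Divide the first component by $2\delta$ and the second by $4\delta^2\log(1/\delta)$. The resulting vector converges uniformly to $\nabla\Phi(q)-L(q)q$, which does not vanish. So for small $\delta$ the map $q\mapsto V$ has no zeros and has degree $d$. Since $Q$ is positive definite, $\ip{-\Lambda_1(b),V}>0$, and the lemma follows.
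\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $(u,\psi)$ be a principal solution. Since $K_u>0$, there is $b$ such that $u_{\phi_b}$ is balanced. This gives a zero of $\cF(a_{1,b},\cdot)$. If $|b|\ge1-\delta_0$, the uniqueness in Proposition \ref{prop:local} implies $\Lambda_1(b)=0$, contrary to Lemma \ref{lem:boundary}.

So $\phi_b$ stays in a compact set. Proposition \ref{prop:compact} and elliptic regularity then bound $(u,\psi)$ in every $C^k$ norm. Limits of principal solutions are principal, because $\lambda$ is continuous.

(2) Choose $r_1\in[1-\delta_0,1)$ such that $|\Lambda_s(b)|\le\eta/2$ for $|b|=r_1$ and all $s$. The non-degeneracy assumption on $(\Phi,L)$ need not persist along the path $a_{s,b}$, so we correct the path by a small affine term. For $|b|\le r_1$, set
\[
 \beta_s(b)=\frac{|b|}{r_1}\,(\Lambda_s-\Lambda_1)\Big(\frac{r_1b}{|b|}\Big),\qquad \beta_s(0)=0,
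\]
so that $|\beta_s|\le\eta$ and $\beta_1\equiv0$. Define
\[
 \cH_s(w,b)=\cF\big(a_{s,b}^{\,\beta_s(b)},w\big)
\]
on the closure of $\Omega=\{\|w\|_\infty<R\}\times\{|b|<r_1\}\subset E\times\R^3$. By Section 5, this is a homotopy of compact perturbations of the identity.

All the coefficients involved belong to $\cC_{2A}$. So for large $R$ there are no zeros with $\|w\|_\infty=R$. At a zero with $|b|=r_1$, Proposition \ref{prop:local} would give $\beta_s(b)=\Lambda_s(b)$, that is $\Lambda_1(b)=0$, which is impossible. Hence the Leray--Schauder degree $\deg(\cH_s,\Omega,0)$ does not depend on $s$.

We compute it at $s=0$, where $a_{0,b}=a_0:=(1,1)$. By Proposition \ref{prop:local}, the zeros of $\cH_0$ have $w=0$ and $\beta_0(b)=0$. By excision we may replace $R$ with the radius $r$ from Step 2 of that proposition. The map \eqref{eq:contr}, with $a=a_0$, is a contraction fixing the origin. So every convex combination of $\cF(a_0^\Lambda,w)$ and $\cA(w,\Lambda)$ vanishes, in the ball of radius $r$, only at $(w,\Lambda)=(0,0)$.

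Thus $\cH_0$ is admissibly homotopic to $(w,b)\mapsto\cA(w,\beta_0(b))$. The first component of this map is linear and has degree $1$, by Step 1 of the same proof. The second is a positive multiple of $\beta_0$, and $\beta_0=-\Lambda_1$ on $|b|=r_1$. By the product formula and Lemma \ref{lem:boundary},
\[
 \deg(\cH_1,\Omega,0)=\deg(\cH_0,\Omega,0)=d .
\]
If $d\ne0$, there is a pair $(w,b)$ with $\cF((h_b,\rho_b),w)=0$. Lemma \ref{lem:equiv} gives a principal solution for $(h_b,\rho_b)$, and $\phi_b^{-1}$ transforms it into one for $(h,\rho)$.

(3) If a principal solution has $\psi\equiv0$, then $u$ solves \eqref{eq:Nir}. Moreover, \eqref{eq:Ray} and Lemma \ref{lem:twistor} give
\[
 1\le\lambda(\rho e^u)^2\le\frac{\lambda(e^u)^2}{\min\rho^2}\le\frac{\max h}{\min\rho^2}.
\]
Under either assumption in (3) we thus have $\psi\not\equiv0$. Then $\psi$ is a first eigenspinor for the weight $\rho e^u$, and it has no zeros by Corollary \ref{cor:simple}.
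\end{proof}

\section{Appendix: a conformal expansion}

Expansions of the following kind go back to \cite{CY1}. We include the version that we need.

\begin{lemma}\label{lem:exp}
Let $f$ be smooth on $\sph^2$, let $b=(1-\delta)q$, and define $I\in\R^3$ by $I_j=\fint\ip{\nabla f_b,\nabla x^j}$. As $\delta\to0$, uniformly in $q$,
\begin{gather*}
 \|f_b-f(q)\|_{3/2}=O(\delta),\qquad \|\nabla f_b\|_{3/2}=O(\delta^{1/3}),\qquad
 \big\|\ip{\nabla f_b,\nabla(q\cdot x)}\big\|_{3/2}=O(\delta),\\
 I^\top=2\delta\,\nabla f(q)+O(\delta^2),\qquad \ip{I,q}=-4\delta^2\log(1/\delta)\,\Delta f(q)+O(\delta^2).
\end{gather*}
\end{lemma}

\begin{proof}
Use the coordinate $z\in T_q\sph^2$ defined by
\[
 x=\frac{2z+(1-|z|^2)q}{1+|z|^2},\qquad\text{so that}\qquad \fint_{\sph^2}(\,\cdot\,)=\frac1\pi\int_{\R^2}\frac{(\,\cdot\,)\,dz}{(1+|z|^2)^2}.
\]
Then $f_b(z)=f(\delta z)$, and
\[
 |f_b-f(q)|\le C\delta|z|,\qquad |\nabla f_b|\le C\delta\,\frac{1+|z|^2}{1+\delta^2|z|^2},\qquad |\nabla(q\cdot x)|=\frac{2|z|}{1+|z|^2}.
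\]
Integrating these inequalities gives the three norm estimates.

Integration by parts gives $I=2\fint(f_b-f(q))\,x$. For all $z$ we have $f_b-f(q)=2\delta\ip{\nabla f(q),z}+O(\delta^2|z|^2)$. Hence
\[
 I^\top=8\delta\,\nabla f(q)\int_0^\infty\frac{t^3\,dt}{(1+t^2)^3}+O(\delta^2)=2\delta\,\nabla f(q)+O(\delta^2).
\]
The mean $\bar f(t)$ of $f$ over $|z|=t$ is bounded, and it equals $f(q)+\Delta f(q)t^2+O(t^4)$ for $t\le1$. Splitting the integral at $t=1/\delta$, we get
\[
 \ip{I,q}=4\int_0^\infty\big(\bar f(\delta t)-f(q)\big)\frac{(1-t^2)\,t\,dt}{(1+t^2)^3}=-4\delta^2\log(1/\delta)\,\Delta f(q)+O(\delta^2).\qedhere
\]
\end{proof}

\end{document}
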